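\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{note}[thm]{Notation}
\newtheorem{para}[thm]{}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}

\title{On the Asymptotic Griffiths-Harris Conjecture: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A theorem stated by M. Noether and proved by Lefschetz says that the Picard number $\rho(X)$ of a very general surface $X\subset\PP^3$ of degree $d\ge4$ is one. The smooth surfaces for which this fails form the \emph{Noether-Lefschetz locus} $\NL_d$. Write $S=\CC[x_0,\dots,x_3]$, let $U_d\subset S_d$ be the open set of equations of smooth surfaces, and let $X_F$ be the surface defined by $F\in U_d$. We regard $\NL_d$ as a subset of $U_d$. Working with equations in place of surfaces does not change codimensions.

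The codimension of an irreducible component of $\NL_d$ lies between $d-3$ and $\binom{d-1}{3}$. Ciliberto, Harris and Miranda \cite{CHM} showed that the components attaining the upper bound are dense in $U_d$. The components near the lower bound come from curves of low degree. For $d\ge5$, the value $d-3$ is attained only by the surfaces containing a line (Green \cite{Gr1}, Voisin \cite{V1}), and the next value $2d-7$ only by those containing a conic (Voisin \cite{V2}). Otwinowska \cite{O1,O2} proved an asymptotic generalization. Given $\varepsilon>0$, there is a constant $C$ with the following property: if $d\ge Cb^8$, then a Hodge class whose Hodge locus has codimension at most $bd$ is supported, modulo the hyperplane class, on a curve of degree at most $(1+\varepsilon)b$.

Let $\NL_{r,d}\subset U_d$ be the locus where $\rho(X_F)\ge r$. Griffiths and Harris \cite{GH} conjectured that for $3\le r\le d$ its smallest codimension is $(r-1)(d-3)-\binom{r-3}{2}$, attained by the surfaces through $r-1$ coplanar lines. The case $d\gg r$ is the main theorem of Dan \cite{Dan}. His proof combines Otwinowska's theorem with Bloch's semi-regularity theorem, flag Hilbert schemes, and a bound of Eisenbud and Harris on the dimension of Hilbert schemes of curves. The proof given here needs none of these, and it makes the range of $d$ explicit and linear in $r$ (see Theorem \ref{main}):

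\begin{thm}\label{i1}
Let $r\ge3$ and $d\ge15r$. Every irreducible component of $\NL_{r,d}$ has codimension at least $(r-1)(d-3)-\binom{r-3}{2}$. The surfaces containing $r-1$ coplanar lines form a component of exactly this codimension.
\end{thm}

The range $r\le d<15r$ of the conjecture is not treated here. We deduce Theorem \ref{i1} by a count of parameters from the next statement (see Theorem \ref{curves}).

\begin{thm}\label{i2}
Let $k\ge1$ and $d\ge15(k+1)$. Let $L\subset U_d$ be an irreducible closed $\GL_4$-invariant subvariety of codimension at most $k(d+1)-\binom k2$. For very general $F\in L$, the space $\NS(X_F)_\QQ$ is spanned by the hyperplane class and the components of a reduced, possibly empty, curve in $X_F$ of degree less than $3k$.
\end{thm}

The idea is as follows. To a primitive Hodge class $\gamma$ on $X_F$ we attach a large space of forms of degree slightly less than $d/2$. If $R\in S_d$ lies in the \emph{square} of the ideal which they generate, then the periods of $\gamma$ against all forms with a double pole are constant along the pencil $F-tR$. These periods determine $\gamma$. So the monodromy of the pencil fixes $\gamma$, and $\gamma$ is supported on the base curve.

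The closest earlier argument is that of Otwinowska. From it we take the propagation of vanishing to poles of higher order by differentiating along $L$, which she traces to \cite{V2}, and the use of Taylor expansion and analytic continuation to control monodromy \cite[Propositions 1, 3 and 5]{O2}. Her proof also constructs a curve by an asymptotic study of Hilbert functions, bounds the degrees of its equations, shows that it lies on the surface, and applies an irreducibility theorem for the monodromy of the surfaces containing it (see also \cite{OS}). Passing to the square of the ideal, together with the short Lemma \ref{alg}, lets us omit these steps. The count for lines in Proposition \ref{count} is essentially the one in \cite[\S5]{Dan}. Apart from standard facts, we use only the classical Theorems \ref{griffiths}, \ref{deligne} and \ref{green}.

\section{Preliminaries on the Noether-Lefschetz locus}

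\begin{para}
This section fixes notation and states the Hodge theory that we need. A general reference is \cite[Chapters 4--6]{V3}.
\end{para}

\begin{note}
The hyperplane class is denoted by $h$. For a curve $C\subset\PP^3$, we write $I(C)$ for its homogeneous ideal and $I_m(C)$ for the part of degree $m$. A property holds at a \emph{very general} point of a variety if it holds outside a countable union of subsets which are nowhere dense in the classical topology. Such points are dense by Baire's theorem.
\end{note}

\begin{para}\label{comp}
The locus $\NL_{r,d}$ is a countable union of closed algebraic subsets of $U_d$ (see for instance \cite{CDK}). Its \emph{components} are the maximal irreducible closed subvarieties of $U_d$ which it contains. An irreducible constructible subset of $\NL_{r,d}$ lies in one of the countably many closed sets, hence in a component. Applying this to $\GL_4\cdot L$, we see that every component $L$ is $\GL_4$-invariant.

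If $F$ is a smooth point of a $\GL_4$-invariant subvariety $L\subset U_d$, then the tangent space $T_FL\subset S_d$ contains all the forms $x_i\,\partial F/\partial x_j$. Since $X_F$ is smooth, \emph{$T_FL$ is base point free}.
\end{para}

\begin{defi}\label{periods}
Let $\Omega=\sum_i(-1)^ix_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_3$. Given $\gamma\in H^2(X_F,\QQ)_{\prim}$, let $\tau$ be the $3$-cycle in $\PP^3\setminus X_F$ obtained as the tube over a cycle Poincar\'e dual to $\gamma$. For $m\ge1$, the \emph{periods of order $m$} of $\gamma$ are the numbers
\[\lambda_m(P):=\frac1{2\pi i}\int_\tau\frac{P\,\Omega}{F^m}=\gamma\cdot\Res\frac{P\,\Omega}{F^m},\qquad P\in S_{md-4}.\]
When $F$ moves slightly and $\gamma$ is transported flatly, the same cycle $\tau$ can be used. So the periods are holomorphic in $F$ and can be differentiated under the integral sign.
\end{defi}

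\begin{thm}[Griffiths, see {\cite[Theorem 6.5]{V3}}]\label{griffiths}
The residues of the forms $P\Omega/F$ span $H^{2,0}(X_F)$. Those of the forms $P\Omega/F^2$ span $H^{2,0}(X_F)\oplus H^{1,1}(X_F)_{\prim}$.
\end{thm}

\begin{para}\label{detect}
A real class orthogonal to a subspace is also orthogonal to its conjugate. Hence $\gamma$ is of type $(1,1)$ if and only if $\lambda_1=0$, and $\gamma=0$ if and only if $\lambda_2=0$.
\end{para}

\begin{thm}[Deligne, {\cite[Th\'eor\`eme 4.1.1]{De}}]\label{deligne}
Let $\mathcal X\to\Delta$ be a smooth projective morphism to a smooth connected variety, and let $\overline{\mathcal X}$ be a smooth compactification of $\mathcal X$. Every monodromy invariant rational cohomology class on a fiber is the restriction of a rational class on $\overline{\mathcal X}$.
\end{thm}

\section{Hodge locus and pencils of surfaces}

\begin{para}
The aim of this section is Theorem \ref{i2}. We begin with two estimates for Hilbert functions. We then apply them to the periods of a class which stays of type $(1,1)$ along $L$.
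\end{para}

\subsection{Linear systems of small codimension}

\begin{thm}[see {\cite{Gr2}} or {\cite[\S\S4.2, 4.3]{BH}}]\label{green}
Let $W$ be a subspace of codimension $c$ in the forms of degree $m$ of a polynomial ring over $\CC$.
\begin{enumerate}[(a)]
\item (Green) If $1\le k\le m$ and $c\le\sum_{i=0}^{k-1}\binom{m+1-i}{m-i}=k(m+1)-\binom k2$, then the restriction of $W$ to a general hyperplane has codimension at most $k$.
\item (Macaulay, Gotzmann) If $c\le m$, then the ideal $(W)$ has codimension at most $c$ in degree $m+1$. If equality holds, it has codimension $c$ in all degrees $\ge m$. In particular, the inequality is strict if $c>0$ and $W$ is base point free.
\end{enumerate}
\end{thm}

\begin{para}
The next lemma will be applied to $T_FL$. Its second part uses the familiar device of finding a zero of an ideal as a joint eigenvalue of multiplication operators. Compare also the regularity criterion of Bayer and Stillman \cite{BS}.
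\end{para}

\begin{lem}\label{alg}
Let $1\le k\le d$, let $T\subset S_d$ be base point free of codimension at most $k(d+1)-\binom k2$, and put $B=S/(T)$. Then
\begin{enumerate}[(1)]
\item $\dim B_m\le k(d+1)$ for $m\ge d$;
\item $B_m=0$ for $m\ge2d+2k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be a general linear form. Theorem \ref{green}(a), followed by repeated use of (b) on the plane $w=0$, gives
\begin{equation}\label{plane}
\dim(B/wB)_{d+j}\le\max(k-j,0)\qquad(j\ge0).
\end{equation}
Since $\dim B_m\le\dim B_{m-1}+\dim(B/wB)_m$, we get $\dim B_m\le\dim B_d+\binom k2$ for $m\ge d$. This is (1).

Put $n=d+k$, and suppose that there is a nonzero linear form $\mu$ on $B_{2n}$. Let $A$ be the quotient of $B$ by the homogeneous ideal whose part of degree $i$ is $\{b\in B_i\mid\mu(bB_{2n-i})=0\}$. Then $A_{n-1}$ and $A_{n+1}$ are nonzero and dual to each other. Both maps
\[A_{n-1}\xrightarrow{\ w\ }A_n\xrightarrow{\ w\ }A_{n+1}\]
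are surjective by \eqref{plane}, hence bijective. The endomorphisms $u_i=w^{-1}x_i$ of $A_{n-1}$ satisfy $w^2u_iu_j=x_ix_j$, so they commute. Let $a\ne0$ be a common eigenvector, with eigenvalues $p=(p_0,\dots,p_3)$. Then $x_ia=p_iwa$, and therefore
\[Pa=P(p)\,w^{\deg P}a\quad\text{for every form }P.\]
By duality $aA_{n+1}\ne0$, so $p\ne0$ and $w^{n+1}a\ne0$. Taking $P\in T$, we find that $p$ is a base point of $T$. This contradiction shows that $B_{2n}=0$, which gives (2).
\end{proof}

\begin{lem}\label{cond}
If $C\subset\PP^3$ is a reduced curve of degree at least $e$, then $\codim I_m(C)\ge e(m+1)-\binom e2$ for all $m\ge0$.
\end{lem}

\begin{proof}
A general linear form $w$ is not a zero divisor in $S/I(C)$, and it vanishes at $e$ distinct points of $C$. These points impose at least $\min(i+1,e)$ conditions on $S_i$. So $\codim I_i(C)-\codim I_{i-1}(C)\ge\min(i+1,e)$. Now sum over $0\le i\le m$.
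\end{proof}

\subsection{Periods along a Hodge locus}

\begin{note}\label{setup}
For the rest of this section, $k$, $d$ and $L$ are as in Theorem \ref{i2}. Put $q=\lfloor d/2\rfloor-k-2$. Then
\begin{equation}\label{num}
3d-2q-4\ge2d+2k\qquad\text{and}\qquad 3k(q+1)-\binom{3k}2\ge\frac{3k}2(d-5k-2)>k(d+1),
\end{equation}
where the last inequality amounts to $d>15k+8$. For $F\in L$ and $\gamma\in H^2(X_F,\QQ)_{\prim}$, set
\[E:=\{Q\in S_q\mid\lambda_2(Q\,S_{2d-4-q})=0\},\]
and let $\fa\subset S$ be the ideal generated by $E$.
\end{note}

\begin{para}\label{general}
Cover the smooth locus of $L$ by countably many balls. On each ball there are countably many flat rational primitive classes. If such a class is not everywhere of type $(1,1)$, discard the proper analytic subset where it is of that type. Otherwise, discard the proper analytic subset where $\dim E$ is not minimal.

Fix a smooth point $F$ of $L$ which has not been discarded, and a rational primitive class $\gamma$ of type $(1,1)$ on $X:=X_F$. On a small neighbourhood $V$ of $F$ in $L$, the class $\gamma$ stays of type $(1,1)$ and the spaces $E$ form a holomorphic vector bundle. By \ref{comp}, Lemma \ref{alg} applies to the tangent space $T$ of $L$ at any point of $V$.
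\end{para}

\begin{lem}\label{base}
The space $E$ is nonzero, and every reduced curve in its base locus has degree less than $3k$.
\end{lem}

\begin{proof}
We have $\lambda_1=0$ on $V$. Differentiating in a direction $G\in T$ gives $\lambda_2(G\,S_{d-4})=0$. So $\lambda_2$ factors through $B=S/(T)$, and it embeds $S_q/E$ in the dual of $B_{2d-4-q}$. As $2d-4-q\ge d$, Lemma \ref{alg}(1) gives $\codim E\le k(d+1)$. By Lemma \ref{cond} and \eqref{num}, $E$ is therefore not contained in $I_q(C)$ for any reduced curve $C$ of degree at least $3k$. Both assertions follow.
\end{proof}

\begin{prop}\label{higher}
For every $m\ge1$, the form $\lambda_{m+1}$ vanishes on the part of $\fa^m$ of degree $(m+1)d-4$.
\end{prop}

\begin{proof}
The $m$-th powers span $\mathrm{Sym}^mE$. So it suffices to show that, at every point of $V$ and for every $Q\in E$, the form $\lambda_{m+1}$ vanishes on the multiples of $Q^m$. For $m=1$ this is the definition of $E$.

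Assume it for $m$, and extend $Q$ to a local holomorphic section of $E$. For fixed $P\in S_{(m+1)(d-q)-4}$, the function $\lambda_{m+1}(Q^{m+1}P)$ is identically zero. Differentiate it in a direction $G\in T$ and divide by $m+1$. Writing $\dot Q\in S_q$ for the derivative of $Q$, we obtain
\[\lambda_{m+2}(Q^{m+1}GP)=\lambda_{m+1}(Q^m\dot QP).\]
The right hand side is zero by induction. The products $GP$ have degree $d+(m+1)(d-q)-4\ge3d-2q-4$. By \eqref{num} and Lemma \ref{alg}(2), they span all forms of that degree. So $\lambda_{m+2}$ vanishes on the multiples of $Q^{m+1}$.
\end{proof}

\begin{prop}\label{pencil}
Let $R\in\fa^2$ be a form of degree $d$ not proportional to $F$, and let $D=X\cap\{R=0\}$. Then $\gamma$ is a rational combination of $h$ and the classes of the components of $D$.
\end{prop}

\begin{proof}
For $m\ge1$ we have $R^m\in\fa^{2m}\subset\fa^{m+1}$. So for $P\in S_{2d-4}$ and small $t$, Proposition \ref{higher} gives
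\[\frac1{2\pi i}\int_\tau\frac{P\,\Omega}{(F-tR)^2}=\sum_{m\ge0}(m+1)\,t^m\lambda_{m+2}(R^mP)=\lambda_2(P).\]
Let $\Delta=\{t\in\CC\mid F-tR\in U_d\}$, and let $\gamma_t$ be the flat transport of $\gamma$. The function $\gamma_t\cdot\Res\bigl(P\Omega/(F-tR)^2\bigr)$ is holomorphic on the universal cover of $\Delta$. We have just seen that it is constant near the base point, so it is constant. Thus any transform $\gamma'$ of $\gamma$ under $\pi_1(\Delta,0)$ has the same periods of order $2$ as $\gamma$. Applying \ref{detect} to $\gamma'-\gamma$, we get $\gamma'=\gamma$.

We finish as in the classical monodromy proof of the Noether-Lefschetz theorem. Let $Y$ be the smooth locus of the irreducible threefold $\{sF=tR\}\subset\PP^3\times\PP^1$. It contains as open subsets both the total space of the pencil over $\Delta$ and a copy of $\PP^3\setminus D$. By Theorem \ref{deligne}, $\gamma$ extends to a smooth compactification of $Y$. Hence $\gamma|_{X\setminus D}$ is the restriction of a class in $H^2(\PP^3\setminus D,\QQ)$. This group is $\QQ h$, because $D$ has complex codimension $2$. So for some $c\in\QQ$, the class $\gamma-ch$ lies in the kernel of $H^2(X,\QQ)\to H^2(X\setminus D,\QQ)$. That kernel is spanned by the components of $D$.
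\end{proof}

\begin{thm}\label{curves}
For very general $F\in L$, there is a reduced, possibly empty, curve $C\subset X_F$ of degree less than $3k$ whose components, together with $h$, span $\NS(X_F)_\QQ$.
\end{thm}

\begin{proof}
Take $F$ and $\gamma$ as in \ref{general}. For a curve $C\subset X$, let $\Lambda_C\subset\NS(X)_\QQ$ be the span of $h$ and the components of $C$. Let $Z$ be the base locus of $E$. Since $E\ne0$ and $q<d$, it does not contain $X$. Let $C$ be the union of the irreducible curves in $X\cap Z$. By Lemma \ref{base}, $\deg C<3k$.

The linear system $(\fa^2)_d$ has base locus $Z$, and it contains $Q^2S_{d-2q}$ for all $Q\in E$. As $d>2q$, it maps $X\setminus Z$ birationally onto its image. Choose $R\in(\fa^2)_d$ general, and put $D=X\cap\{R=0\}$. By Bertini's theorem \cite[Theorem 3.3.1]{La}, $D\setminus Z$ is irreducible. So $D$ is the union of $C$ and one further irreducible curve. The class of that curve lies in $\Lambda_C$, because the divisor of $R$ on $X$ has class $dh$. Proposition \ref{pencil} now gives $\gamma\in\Lambda_C$.

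Since $\gamma$ was arbitrary, $\NS(X)_\QQ$ is the union of the subspaces $\Lambda_C$ with $\deg C<3k$. There are finitely many of these, because curves of bounded degree on $X$ have finitely many classes. A $\QQ$-vector space is not a finite union of proper subspaces, so one of them is $\NS(X)_\QQ$.
\end{proof}

\section{Variation of curves}

\begin{para}
Here we bound the dimension of the family of surfaces containing several curves of small degree. We add the curves one at a time, comparing the conditions that each imposes with the parameters on which it depends.
\end{para}

\begin{note}
From now on $r\ge3$, $d\ge15r$ and $k=r-1$. Put $\N_d(r)=(r-1)(d-3)-\binom{r-3}2$. A direct computation gives
\begin{equation}\label{N}
\N_d(r)=\sum_{j=1}^k\bigl(d-\max(3,j)\bigr)=k(d+1)-\binom k2-(2k+3).
\end{equation}
\end{note}

\begin{prop}\label{count}
Let $\Sigma\subset U_d$ be the set of $F$ such that $X_F$ contains $k$ distinct irreducible curves $C_1,\dots,C_k$ of total degree less than $3k$. The Zariski closure of $\Sigma$ has codimension at least $\N_d(r)$.
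\end{prop}

\begin{proof}
List the lines first. Fix the degrees of the $C_j$ and, for each line $C_j$, the number $m_j\le j-1$ of earlier lines which it meets. There are finitely many such choices, and each defines a constructible subset of a product of Chow varieties.

We give numbers $t_j$ and $a_j$ with the following property. Once $C_1,\dots,C_{j-1}$ are chosen, $C_j$ depends on at most $t_j$ parameters and imposes at least $a_j$ conditions on $I_d(C_1\cup\dots\cup C_{j-1})$. The tuples $(C_1,\dots,C_k,F)$ then form a family of dimension at most $\dim S_d-\sum_j(a_j-t_j)$. By \eqref{N}, it is enough to have $a_j-t_j\ge d-\max(3,j)$.
\begin{enumerate}
\item Suppose that $C_j$ is a line. Lines depend on $4$ parameters, those meeting a given line on $3$, and those meeting two given distinct lines on $2$. So we take $t_j=\max(4-m_j,2)$.

For $i<j$, the space $I_1(C_i)$ restricts onto all linear forms on $C_j$ if the two lines are disjoint, and onto a one-dimensional space if they meet. So the product of the ideals $I(C_i)$, $i<j$, restricts in degree $d$ onto all multiples of a nonzero binary form of degree $m_j$. We take $a_j=d+1-m_j$. Then
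\[a_j-t_j=d-\max(3,m_j+1)\ge d-\max(3,j).\]

\item Suppose that $C_j$ has degree $e\ge2$. It is a component of the intersection of the cones over it from two general points. So it is determined, up to finitely many choices, by two plane curves of degree $e$. Each of these depends on $e(e+3)/2$ parameters, and we take $t_j=e(e+3)$.

Let $s$ be the total degree of the earlier curves. The cone over them from a general point has degree $s$ and does not contain $C_j$. Multiplying its equation by $S_{d-s}$ and using Lemma \ref{cond}, we can take $a_j=e(d-s+1)-\binom e2$. Since $s+e+1\le3k$,
\[a_j-t_j=e\Bigl(d-s-\tfrac32(e+1)\Bigr)\ge2d-9k>d.\qedhere\]
\end{enumerate}
\end{proof}

\section{The Griffiths-Harris conjecture}

\begin{para}
It remains to examine the surfaces containing coplanar lines and to put the results together.
\end{para}

\begin{lem}\label{coplanar}
The set $\Pi$ of $F\in U_d$ such that $X_F$ contains $k$ distinct coplanar lines is closed and irreducible of codimension $\N_d(r)$. It is contained in $\NL_{r,d}$.
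\end{lem}

\begin{proof}
A plane $H$ together with lines $l_1,\dots,l_k\subset H$, not necessarily distinct, varies in an irreducible projective variety of dimension $2k+3$. Over this variety, the forms $F\in S_d$ vanishing on the divisor $l_1+\dots+l_k$ of $H$ form a vector bundle, whose fibers have codimension $k(d+1)-\binom k2$ in $S_d$. The open part where $F\in U_d$ is nonempty, as the Fermat surface shows, and it is proper over $U_d$. Its image is $\Pi$, because plane sections of a smooth surface are reduced. Its fibers over $\Pi$ are finite, because $X_F$ contains finitely many lines and two distinct coplanar lines determine their plane. The first assertion now follows from \eqref{N}.

On $X_F$ we have $h^2=d$, $h\cdot l_i=1$, $l_i^2=2-d$ and $l_i\cdot l_j=1$ for $i\ne j$. Suppose that $ah+\sum_ia_i[l_i]=0$. Intersecting with $h-[l_j]$ gives $(d-1)(a+a_j)=0$, so $a_j=-a$. Intersecting with $h$ then gives $(d-k)a=0$. So the $r$ classes $h,[l_1],\dots,[l_k]$ are independent.
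\end{proof}

\begin{thm}\label{main}
Let $r\ge3$ and $d\ge15r$. Every component $L$ of $\NL_{r,d}$ satisfies $\codim L\ge\N_d(r)$, and $\Pi$ is a component of codimension $\N_d(r)$.
\end{thm}

\begin{proof}
We may assume that $\codim L\le\N_d(r)$. By \ref{comp} and \eqref{N}, Theorem \ref{curves} applies to $L$. Since $\rho(X_F)\ge k+1$, the curve which it provides has at least $k$ components. So a very general point of $L$ lies in $\Sigma$, and Proposition \ref{count} gives $\codim L\ge\N_d(r)$.

By Lemma \ref{coplanar}, $\Pi$ is a closed subvariety of codimension $\N_d(r)$ contained in some component. That component has codimension at least $\N_d(r)$, so it equals $\Pi$.
\end{proof}

\end{document}
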